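# On the Typical Weight Distribution and Minimum Distance of Protograph LDPC Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that in every binary protograph LDPC ensemble, the number of codewords up to a given weight has, with high probability, the same exponent as its ensemble average. Consequently the distance growth rate computed from the average weight enumerator, previously a lower bound, is the true relative minimum distance of almost all codes. The protograph may be irregular, punctured or spatially coupled. The main step is an inequality for pairs of codewords which solves the maximization problem of the second moment method for all protographs at once.

## 1 Introduction

Since Gallager [1], the minimum distance of LDPC codes has been estimated from the average weight distribution. If the expected number of light nonzero codewords is small, then most codes have none. This argument works in one direction only. A large average may be caused by a few exceptional codes, and typical codes may then be better than predicted.

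For regular ensembles, statistical physics predicts that the typical and the average exponents agree. Rathi [2] and Barak and Burshtein [3] studied this prediction by the second moment method. Rathi's bound is conditional on a property of a system of polynomial equations, to be checked for each degree pair and weight, and at fixed degrees it gives a probability that is in general less than one. Silas [4] recently used second moments to study list sizes in Gallager's ensemble. For unstructured irregular ensembles the two exponents are predicted to differ [5]. Ruozzi [6] proved Bethe lower bounds on the weight generating function of a linear code. A generating function, however, sees only the concave hull of the spectrum, and the minimum distance lies in the nonconcave part.

We consider protograph ensembles [7], which include many of the irregular and spatially coupled designs used in practice. Their average enumerators are known [8], and the resulting distance growth rates are a standard design criterion [9, 10]. We prove that these predictions are exact.

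Let the protograph have variable nodes $V$, of degrees $\mathtt l_v$, and check nodes $A$. Let $G$ be a random $M$-fold lift. The *type* of a word is the vector $p\in[0,1]^V$ in which $p_v$ is the fraction of ones among the copies of $v$. The average number of codewords of type $p$ has exponent

$$H(p)=\sum_{a\in A}H_a(p)-\sum_{v\in V}(\mathtt l_v-1)h(p_v).\tag{1}$$

Here $h$ is the binary entropy function, and $H_a(p)$ is the largest entropy of a random even-weight vector on the edges of $a$ with means prescribed by $p$. It is $-\infty$ if there is no such vector. The function $H$ is the induced Bethe entropy of [11].

Call a set $\mathcal D\subseteq[0,1]^V$ *decreasing* if $p\in\mathcal D$ and $0\le u\le p$ imply $u\in\mathcal D$. Let $N(G,\mathcal D)$ be the number of codewords with type in $\mathcal D$.

**Theorem 1** [Typical Weight Distribution] For every protograph and every nonempty closed decreasing set $\mathcal D$,

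$$\frac1M\ln N(G,\mathcal D)\longrightarrow\max_{p\in\mathcal D}H(p)\qquad\text{in probability as }M\to\infty .$$

Let $V_t\subseteq V$ be the transmitted nodes and $n=M|V_t|$ the block length. Weights are counted on transmitted positions. Write $|p|$ for the average of $p_v$ over $V_t$, and $\|p\|$ for the $\ell^1$ norm on all of $V$. The usual spectral shape is $W_{\rm com}(\omega)=\max_{|p|=\omega}H(p)/|V_t|$. Theorem 1 gives, in probability,

$$\frac1n\ln\#\{\text{codewords of weight at most }n\omega\}\longrightarrow\max_{\omega'\le\omega}W_{\rm com}(\omega').$$

In particular, wherever $W_{\rm com}(\omega)$ exceeds all earlier values, it is the typical exponent of the number of codewords with weight in $[n(\omega-\epsilon),n\omega]$, for every $\epsilon>0$.

Now suppose that $H$ is positive somewhere, and put $\delta=\inf\{|p|:H(p)>0\}$. Let $d(G)$ be the least weight of a nonzero codeword.

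**Theorem 2** [Minimum Distance]

1. For every protograph and every $\epsilon>0$, we have $\mathrm P(d(G)\le(\delta+\epsilon)n)\to1$.
2. Suppose that $H(p)<0$ for all $p\ne0$ with $|p|<\delta$, and that $H(p)/\|p\|\to-\infty$ as $p\to0$. Then $d(G)/n\to\delta$ in probability.

Part 1 is the new statement. The hypotheses of part 2 serve only the classical first moment bound. The first says that $\delta$ is the first zero of the spectral shape. The second excludes sublinear weights, and holds for example if all $\mathtt l_v\ge3$. We also find the limit law of the normalized number of codewords (Theorem 3).

The idea is to fix one codeword and to maximize the entropy of a second codeword given the first. At a maximizer the belief propagation (BP) messages of the second word are positive, and they may depend on the local bit of the first word. A concavity property of the parity check forces this dependence to vanish.

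Section 2 fixes notation and recalls small subgraph conditioning. Section 3 proves the inequality for pairs, and Section 4 derives the theorems. Section 5 discusses their scope. A local limit computation is left to the appendix.

## 2 Preliminaries

### 2.1 Protograph Ensembles

A protograph is a finite bipartite multigraph with edge set $E$. We write $\partial v$ and $\partial a$ for the sets of edges at $v$ and $a$, and $\mathtt r_a=|\partial a|$. The variable node of an edge $e$ is $v(e)$. For any quantity indexed by $V$ we abbreviate $p_e=p_{v(e)}$.

The lift $G$ is defined by independent uniform permutations $\pi_e$ of $[M]$, one for each edge. A word $x\in\mathrm{GF}(2)^{V\times[M]}$ is a codeword if

$$\sum_{e\in\partial a}x_{v(e),\pi_e(i)}=0\qquad\text{for all }a\in A,\ i\in[M].$$

For $k\in\mathbb Z^V$, let $N(G,k)$ count the codewords of type $k/M$. We denote entropy in nats by $\mathrm{Ent}$. We put $u^*=\min(u,1-u)$, coordinatewise for vectors. The indicator that $x$ has odd weight is $\mathrm{odd}(x)$.

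### 2.2 Small Subgraph Conditioning

We use the following form of the second moment method [12, Theorem 1 and Lemma 1]. Let $Y\ge0$ and integer valued variables $Z_\gamma\ge0$ depend on $M$, with $\gamma$ in a countable set. Let $\lambda_\gamma>0$ and $\kappa_\gamma>-1$. Suppose that:

1. the $Z_\gamma$ converge jointly to independent Poisson variables $Z^\infty_\gamma$ with means $\lambda_\gamma$;
2. under the law biased by $Y$, the joint factorial moments of the $Z_\gamma$ converge to those of independent Poisson variables with means $\lambda_\gamma(1+\kappa_\gamma)$;
3. $\mathbb E[Y^2]/\mathbb E[Y]^2\to\exp\big(\sum_\gamma\lambda_\gamma\kappa_\gamma^2\big)<\infty$.

Then $Y/\mathbb E[Y]$ converges in distribution to

$$\prod_\gamma(1+\kappa_\gamma)^{Z_\gamma^\infty}e^{-\lambda_\gamma\kappa_\gamma},\tag{2}$$

which is almost surely positive. The method was applied to perfect matchings of random lifts in [13].

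## 3 Exponents of the Moments

Let $T_a(k)$ be the number of binary $M\times\partial a$ arrays with even rows and column weights $k_e$. Each permutation carries a fixed vector to a uniform vector of the same weight. Hence, as in [8],

$$\mathbb E[N(G,k)]=\prod_aT_a(k)\prod_v\binom M{k_v}^{1-\mathtt l_v}.\tag{3}$$

Subadditivity of entropy gives $T_a(k)\le e^{MH_a(k/M)}$. With the standard bounds on binomial coefficients we obtain, for $k\neq0$,

$$\mathbb E[N(G,k)]\le(8\|k\|)^{|E|/2}e^{MH(k/M)}.\tag{4}$$

For pairs, let $q_v$ be the law of two bits that both have mean $p_v$ and whose product has mean $s_v$. Let $H_a^{(2)}(p,s)$ be the largest entropy of a pair $(x,y)$ of even vectors on $\partial a$ with $(x_e,y_e)\sim q_e$ for each $e$. Set

$$H^{(2)}(p,s)=\sum_aH^{(2)}_a(p,s)-\sum_v(\mathtt l_v-1)\mathrm{Ent}(q_v).$$

Both $H$ and $H^{(2)}$ are upper semicontinuous. Independent pairs show that $H^{(2)}(p,p^2)\ge2H(p)$, where $p^2=(p_v^2)_v$.

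For $\beta>0$, call $p$ *$\beta$-steep* if

$$H(p)-H(u)\ge2\beta\|p-u\|\qquad\text{for all }0\le u\le p.$$

We will show that for steep types the independent pair is the unique maximizer of $H^{(2)}(p,\cdot)$.

To keep all messages finite we soften the checks. For $\tau\in(0,1)$, let $H_{a,\tau}(u)$ be the maximum of $\mathrm{Ent}(\nu)+\mathbb E_\nu[\mathrm{odd}(x)]\ln\tau$ over all laws $\nu$ on $\mathrm{GF}(2)^{\partial a}$ with means $u$. Put $H_{a,0}=H_a$, and define $H_\tau$ by using $H_{a,\tau}$ in (1). With $t=(1-\tau)/(1+\tau)$, convex duality gives

$$H_{a,\tau}(u)=\inf_{J\in\mathbb R^{\partial a}}\Big\{\ln\Big[\tfrac{1+\tau}2\Big(1+t\prod_e\tanh\tfrac{J_e}2\Big)\Big]+\sum_e\Big[\ln\big(2\cosh\tfrac{J_e}2\big)-J_e\big(\tfrac12-u_e\big)\Big]\Big\}.\tag{5}$$

In particular, $H_{a,\tau}(u)$ is jointly upper semicontinuous in $\tau\in[0,1)$ and $u$.

**Lemma 3.1** [Folding] For $\tau\in[0,1)$ we have $H_{a,\tau}(u)\le H_{a,\tau}(u^*)$.

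*Proof.* Given $J$, we change the signs of its entries to obtain a vector $J'$ for which the expression in (5) at $(u,J')$ is at most its value at $(u^*,J)$.

If $J\ge0$, give each $J'_e$ the sign of $\frac12-u_e$. The sum is unchanged and the product does not increase. If some $J_f<0$, use these signs for $e\ne f$, and choose the sign of $J'_f$ to make the product nonpositive. Again no term increases. □

It follows that $H(p^*)\ge H(p)$, so a steep type has all $p_v\le\frac12$.

The next lemma is the contraction property of a check node. Call $\theta:\{0,1\}\to[0,1)$ *$\Lambda$-balanced*, where $\Lambda\geq1$, if $\operatorname{artanh}\theta(b)\le\Lambda\operatorname{artanh}\theta(1-b)$ for both values of $b$. Ratio arguments of this kind are familiar from nonlinear Perron–Frobenius theory [14].

**Lemma 3.2** [Contraction] Let $Y_0,\dots,Y_m$ be independent nondegenerate bits, and let $\theta_0,\dots,\theta_m$ be $\Lambda$-balanced. Then

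$$\psi(b)=\mathbb E\Big[\prod_i\theta_i(Y_i)\ \Big|\ \sum_iY_i=b \bmod 2\Big]$$

is $\Lambda$-balanced.

*Proof.* By induction it suffices to take $m=1$. Then $\psi(0)$ is a convex combination of $\theta_0(0)\theta_1(0)$ and $\theta_0(1)\theta_1(1)$. Likewise $\psi(1)$ is a convex combination of $\theta_0(0)\theta_1(1)$ and $\theta_0(1)\theta_1(0)$.

Any product from the first pair and any product from the second share a factor $c\in[0,1)$. Their remaining factors are the two values of one balanced function. The map $\phi_c(z)=\operatorname{artanh}(c\tanh z)$ vanishes at $0$ and has derivative $c/(1+(1-c^2)\sinh^2z)$. It is thus nondecreasing and concave on $[0,\infty)$, so $z\le\Lambda z'$ implies $\phi_c(z)\le\Lambda\phi_c(z')$.

Apply this to the larger product of one pair and the smaller product of the other. □

**Lemma 3.3** [Pair Inequality] Let $p$ be $\beta$-steep with all $p_v>0$, and put $\eta=\beta\min_vp_v/6$.

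1. For every $s$,
$$H^{(2)}(p,s)\le2H(p)-\eta\sum_v(s_v-p_v^2)^2.\tag{6}$$
2. There are finite $J_e>0$ such that, for every $a$, the law $\mu_a(x)\propto e^{-J\cdot x}$ on the even vectors has means $p_e$. Moreover,
$$J_e\ge\beta+\sum_{f\in\partial v(e)\setminus e}\hat J_f,\tag{7}$$
where $\tanh(\hat J_e/2)=\prod_{f\in\partial a\setminus e}\tanh(J_f/2)$ for $e\in\partial a$.

*Proof.* Write $P_v(1)=p_v$ and $P_v(0)=1-p_v$, and fix $\tau\in(0,1)$. We consider a relaxed problem. Its unknowns are laws $\nu_a$ of pairs $(x,y)$ of arbitrary vectors on $\partial a$, and numbers $\alpha_v(b)\in[0,\frac12]$ for $b\in\{0,1\}$. The constraints are linear:

$$\nu_a(y_e=1)=p_e,\qquad \nu_a(x_e=1,y_e=b)\le P_e(b)\alpha_e(b),\qquad\sum_bP_v(b)\alpha_v(b)\le p_v.\tag{8}$$

Let $\Phi_\tau$ be the maximum of the continuous function

$$\begin{aligned}\Phi={}&\sum_a\Big\{\mathrm{Ent}(\nu_a)+\mathbb E_{\nu_a}[\mathrm{odd}(x)+\mathrm{odd}(y)]\ln\tau\Big\}-\sum_v(\mathtt l_v-1)\Big\{h(p_v)+\sum_bP_v(b)h(\alpha_v(b))\Big\}\\&-\beta\sum_{v,b}P_v(b)\alpha_v(b)+\eta\sum_v\big(\alpha_v(0)-\alpha_v(1)\big)^2 .\end{aligned}$$

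*Step 1: a lower bound on $\Phi_\tau$.* Take $s$ with $H^{(2)}(p,s)$ finite, and take laws attaining each $H_a^{(2)}(p,s)$. Let $w_v(b)$ be the probability under $q_v$ that the first bit is $1$ given that the second is $b$. Then

$$|w_v(1)-w_v(0)|=\frac{|s_v-p_v^2|}{p_v(1-p_v)}\ge|s_v-p_v^2|.$$

Put $\alpha_v(b)=w_v(b)^*$. At each check, keep the law of $y$. Let $u(y)$ be the vector of conditional means of $x$, and replace the conditional law of $x$ by one attaining $H_{a,\tau}(u(y)^*)$. By Lemma 3.1 the check term of $\Phi$ is at least $H_a^{(2)}(p,s)$. The constraints (8) hold because $u\mapsto u^*$ is concave and $u^*\le u$.

Passing from $w$ to $\alpha$ does not change the variable entropies. It raises the linear term by $\beta\sum_{v,b}P_v(b)(w_v(b)-\alpha_v(b))$. It lowers the quadratic term by at most $2\eta\sum_{v,b}(w_v(b)-\alpha_v(b))$, which is no larger. Hence

$$\Phi_\tau\ge H^{(2)}(p,s)-\beta\|p\|+\eta\sum_v(s_v-p_v^2)^2.\tag{9}$$

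*Step 2: a maximizer has no zero entries.* Fix a maximizer $(\nu,\alpha)$. For small $\epsilon>0$ there is a feasible point with $\alpha^\circ\equiv\epsilon$, in which all bits are independent under $\nu^\circ_a$ and each $x_e$ has mean $\epsilon$. Moving a fraction $\xi$ of the way toward this point changes $\Phi$ by $c\,\xi\ln(1/\xi)+O(\xi)$, where

$$c=\sum_a\nu_a^\circ(\{\nu_a=0\})-\epsilon\sum_{(v,b):\,\alpha_v(b)=0}(\mathtt l_v-1)P_v(b).$$

If $\alpha_v(b)=0$, then for each of the $\mathtt l_v$ edges $e\in\partial v$ the law at its check vanishes on $\{x_e=1,y_e=b\}$. By inclusion–exclusion,

$$c\ge\epsilon\sum_{(v,b):\,\alpha_v(b)=0}P_v(b)-O(\epsilon^2).$$

So $c>0$ for small $\epsilon$ if some $\alpha_v(b)$ vanishes. If none vanishes but some $\nu_a$ has a zero, then again $c>0$. Both cases contradict maximality.

*Step 3: a maximizer satisfies the BP equations.* By Step 2 the objective is differentiable at the maximizer. As the constraints are linear, Lagrange multipliers exist. Let $J_e(b)\ge0$ and $\gamma_v\ge0$ be those of the second and third constraints in (8). Let $P_v(b)\zeta_v(b)\ge0$ be that of $\alpha_v(b)\le\frac12$.

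Stationarity in $\nu_a$ gives, for some positive functions $g_e$,

$$\nu_a(x,y)\propto\tau^{\mathrm{odd}(x)+\mathrm{odd}(y)}\prod_{e\in\partial a}g_e(y_e)e^{-J_e(y_e)x_e}.\tag{10}$$

Put $L_v(b)=\ln\frac{1-\alpha_v(b)}{\alpha_v(b)}\ge0$. Stationarity in $\alpha_v(b)$ gives

$$\sum_{e\in\partial v}J_e(b)=(\mathtt l_v-1)L_v(b)+F_v(b)+\zeta_v(b),\tag{11}$$

where

$$F_v(b)=\beta+\gamma_v-\frac{2\eta\,(\alpha_v(b)-\alpha_v(1-b))}{P_v(b)}.$$

With $\Delta_v=|\alpha_v(0)-\alpha_v(1)|\le\frac12$, our choice of $\eta$ gives

$$|F_v(b)-\beta-\gamma_v|\le\beta\Delta_v/3.\tag{12}$$

In particular $F_v(b)>0$.

Summing (10) over the other coordinates shows that the log-likelihood ratio of $x_e$ given $y_e=b$ is $J_e(b)+\hat J_e(b)$, where

$$\tanh\frac{\hat J_e(b)}2=\mathbb E\Big[\,t\prod_{f\in\partial a\setminus e}\tanh\frac{J_f(Y_f)}2\ \Big|\ Y_0+\sum_{f\in\partial a\setminus e}Y_f=b\bmod2\Big].\tag{13}$$

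Here the bits are independent, with $\mathrm P(Y_f=b)\propto g_f(b)(1+e^{-J_f(b)})$ and $\mathrm P(Y_0=1)=\tau/(1+\tau)$. Note that $\hat J_e(b)\ge0$.

If $J_e(b)>0$, its constraint is tight, so $J_e(b)+\hat J_e(b)=L_e(b)$. Therefore $J_e(b)\le L_e(b)$ in all cases. If one of the $J_e(b)$ with $e\in\partial v$ were zero, the left side of (11) would be at most $(\mathtt l_v-1)L_v(b)$. This is impossible, so all $J_e(b)$ are positive and their constraints are tight.

The left side of (11) is also at most $\mathtt l_vL_v(b)$. Thus $L_v(b)>0$, and so $\zeta_v(b)=0$. Substituting $J_e=L_e-\hat J_e$ in (11) now yields

$$L_v(b)=F_v(b)+\sum_{f\in\partial v}\hat J_f(b),\qquad J_e(b)=F_e(b)+\sum_{f\in\partial v(e)\setminus e}\hat J_f(b).\tag{14}$$

*Step 4: the messages do not depend on $b$.* Let $\Lambda\ge1$ be the largest of all ratios $J_e(b)/J_e(1-b)$ and $L_v(b)/L_v(1-b)$. Apply Lemma 3.2 to (13), with the constant function $\theta_0\equiv t$. It gives $\hat J_e(b)\le\Lambda\hat J_e(1-b)$ for all $e$ and $b$.

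Take a ratio that attains $\Lambda$, and let $v$ be its variable node. By (14) we must have $\Lambda F_v(1-b)\le F_v(b)$. Then (12) gives

$$(\Lambda-1)\beta\le(1+\Lambda)\beta\Delta_v/3.$$

Let $L$ be the smaller of $L_v(0)$ and $L_v(1)$. Then

$$\Delta_v\le\frac1{1+e^L}-\frac1{1+e^{\Lambda L}}\le(\Lambda-1)Le^{-L}\le\Lambda-1.$$

Since also $\Delta_v\le\frac12$, we have $(1+\Lambda)\Delta_v=2\Delta_v+(\Lambda-1)\Delta_v\le\frac52(\Lambda-1)$. Hence $\Lambda-1\le\frac56(\Lambda-1)$, which forces $\Lambda=1$.

Thus $\alpha_v(0)=\alpha_v(1)=:\alpha^\tau_v\le p_v$ and $F_v\ge\beta$. By (10), $x$ and $y$ are independent under $\nu_a$, with means $\alpha^\tau_e$ and $p_e$. Consequently

$$\Phi_\tau\le H_\tau(\alpha^\tau)+H_\tau(p)-\beta\|\alpha^\tau\|.\tag{15}$$

*Step 5: removing the softening.* Let $\tau\to0$ along a sequence for which $\alpha^\tau$ converges to some $u\le p$. From (9), (15), upper semicontinuity and steepness,

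$$H^{(2)}(p,s)+\eta\sum_v(s_v-p_v^2)^2\le H(u)+H(p)+\beta\|p-u\|\le2H(p)-\beta\|p-u\|.$$

This proves (6). Taking $s=p^2$ shows that $u=p$.

The $L_v$ therefore stay bounded, and so do the $J_e\in[\beta,L_e]$. No check has degree one, because $H(p)$ is finite and $p$ is positive. Passing to a further subsequence in (10), (13) and (14) gives part 2. □

## 4 Moment Calculations and Typical Codes

Until the proof of Theorem 1, we assume that all checks have degree at least three and that $p$ is steep with positive entries. We let $k=k(M)$ have even entries, with $k=Mp+O(1)$.

Put $\sigma_v^2=p_v(1-p_v)$. For $e,f\in\partial a$, let $\rho_{ef}$ be the correlation coefficient of $x_e$ and $x_f$ under the law $\mu_a$ of Lemma 3.3. Let $R$ be the $E\times E$ matrix with entries $\rho_{ef}^2$ for edges at the same check, and zero otherwise. Let $U$ be the $E\times V$ incidence matrix. Define

$$K=(R-I)(UU^T-I).$$

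**Lemma 4.1** [Stability] All $\rho_{ef}$ are positive, and the nonnegative matrix $K$ has spectral radius less than one.

*Proof.* For distinct $e,f\in\partial a$ put

$$D_{ef}=\frac{\partial\hat J_e}{\partial J_f}=\frac{\sinh\hat J_e}{\sinh J_f},$$

and put $D_{ef}=0$ otherwise. Differentiating the log-likelihood ratio $J_e+\hat J_e$ of $x_e$ gives $\mathrm{Cov}(x_e,x_f)=\sigma_e^2D_{ef}$. Hence $\rho_{ef}=D_{ef}\sigma_e/\sigma_f>0$. The matrix $\mathrm{diag}(\sigma_e^2)$ commutes with $UU^T$, so $K$ is similar to $K'=(D_{ef}^2)(UU^T-I)$.

Since $\hat J_e\le J_f$ and $z/\sinh z$ is decreasing, we have $D_{ef}J_f\le\hat J_e$. Next put $z_f=-\ln\tanh(J_f/2)$. Then $D_{ef}=\sinh z_f/\sinh\big(\sum_{g\in\partial a\setminus e}z_g\big)$, and superadditivity of $\sinh$ gives $\sum_fD_{ef}\le1$. Using (7),

$$(K'\hat J)_e<\sum_fD_{ef}^2J_f\le\hat J_e\qquad\text{for every }e.$$

As $\hat J$ is a positive vector, the claim follows. □

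**Lemma 4.2** [Second Moment] We have $\mathbb E[N(G,k)]=e^{MH(p)+O(\ln M)}$ and

$$\frac{\mathbb E[N(G,k)^2]}{\mathbb E[N(G,k)]^2}\longrightarrow\det(I-K)^{-1/2}.$$

Given (6), this is a local limit computation. It is carried out in the appendix.

Consider now closed walks $(e_1,f_1,\dots,e_m,f_m)$ in the protograph. Here $e_i\ne f_i$ share a check node, $f_i\ne e_{i+1}$ share a variable node, and indices are cyclic. Let $\gamma$ range over the classes of such walks under cyclic shift and reversal. If $\gamma$ consists of $|\gamma|$ walks of length $2m$, set

$$\lambda_\gamma=\frac{|\gamma|}{2m},\qquad\kappa_\gamma=\prod_{i=1}^m\rho_{e_if_i}.$$

**Theorem 3** [Limit Law] Under the assumptions of this section, $N(G,k)/\mathbb E[N(G,k)]$ converges in distribution to the almost surely positive random variable (2).

*Proof.* Let $Z_\gamma$ count the cycles of $G$ that project to $\gamma$. We check the three conditions of Section 2.2.

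To lift a given walk to a cycle, we choose $m$ distinct check copies, in $(1+o(1))M^m$ ways. We then require $m$ coincidences of distinct variable copies, each of probability $(1+o(1))/M$. Every cycle arises from $2m$ choices of starting check and direction. Thus $\mathbb E[Z_\gamma]\to\lambda_\gamma$.

Disjoint cycles contribute multiplicatively to the joint factorial moments. A union of distinct overlapping cycles has more edges than vertices, so such unions contribute $O(1/M)$. This gives condition 1.

By symmetry, biasing by $N(G,k)$ amounts to conditioning on a fixed word of type $k/M$ being a codeword. Under this conditioning, the copies of each check $a$ see an independent uniform array from the set counted by $T_a(k)$. Given the arrays, each $\pi_e$ is an independent uniform bijection matching ones to ones and zeros to zeros.

The array at $a$ has the law of $M$ independent rows from $\mu_a$, conditioned on its column sums. This event has probability at least $M^{-O(1)}$ (see the appendix), so the row frequencies converge to $\mu_a$ in probability.

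A coincidence at a copy of $v$ carrying the bit $b$ now has probability $(1+o(1))/(MP_v(b))$. The expected number of lifts of a walk therefore tends to

$$\sum_{b_1,\dots,b_m}\prod_{i=1}^m\frac{\mu_{a_i}(x_{e_i}=b_{i-1},\,x_{f_i}=b_i)}{P_{f_i}(b_i)}=1+\prod_{i=1}^m\rho_{e_if_i}.$$

Here $b_0=b_m$, and $a_i$ is the check node of $e_i$. The equality follows by expanding

$$\mu_a(x_e=b,x_f=b')=P_e(b)P_f(b')\Big(1+\rho_{ef}\frac{(b-p_e)(b'-p_f)}{\sigma_e\sigma_f}\Big).$$

Disjoint and overlapping cycles are treated as before, which gives condition 2.

Finally, Lemma 4.1 gives

$$\sum_\gamma\lambda_\gamma\kappa_\gamma^2=\sum_{m\ge1}\frac{\operatorname{tr}K^m}{2m}=-\frac12\ln\det(I-K)<\infty.$$

Condition 3 is thus Lemma 4.2. □

*Proof of Theorem 1.* The upper bound follows from (4) and Markov's inequality, since there are at most $(M+1)^{|V|}$ types.

For the lower bound fix $\beta>0$, and let $p$ maximize $H(p)-2\beta\|p\|$ on $\mathcal D$. Then $H(p)\ge\max_{\mathcal D}H-2\beta|V|$. Since $\mathcal D$ is decreasing, $p$ is $\beta$-steep. Put $k_v=2\lfloor Mp_v/2\rfloor$, so that $k/M\in\mathcal D$. As $\beta$ is arbitrary, it suffices to show that $M^{-1}\ln N(G,k)\to H(p)$ in probability. This is trivial if $p=0$. Otherwise we reduce to Theorem 3.

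Delete the variable nodes with $p_v=0$, and then the checks of degree zero. This changes neither $N(G,k)$ nor $H(p)$, and it preserves steepness. No check of degree one remains, because $H(p)$ is finite.

Suppose that a check has exactly two edges $e$ and $f$. They cannot end at the same variable node, since then $\hat J_f=J_e$ and (7) would give $J_e\ge\beta+J_e$. So they end at distinct nodes $v$ and $v'$, and finiteness of $H(p)$ forces $p_v=p_{v'}$.

Remove this check and merge $v$ with $v'$. In the lift, the bits over $v'$ are a permuted copy of the bits over $v$. Composing with that permutation leaves the remaining permutations independent and uniform, so the law of $N(G,k)$ is unchanged. The function $H$ is unchanged on types that agree at $v$ and $v'$, and $p$ remains $\beta$-steep.

After finitely many mergers all checks have degree at least three. Theorem 3 and Lemma 4.2 now apply. □

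*Proof of Theorem 2.* For part 1, choose $p$ with $H(p)>0$ and $|p|<\delta+\epsilon$. Apply Theorem 1 to $\{u:0\le u\le p\}$. With high probability there are exponentially many codewords of weight at most $(\delta+\epsilon)n$.

For part 2, the hypotheses and upper semicontinuity give $c>0$ such that $H(p)\le-c\|p\|$ whenever $|p|\le\delta-\epsilon$. By (4), the terms $\mathbb E[N(G,k)]$ with $k\ne0$ in this range are bounded by the summable sequence $(8\|k\|)^{|E|/2}e^{-c\|k\|}$. Each fixed term tends to zero, by (4) and the second hypothesis. Their sum therefore tends to zero, and Markov's inequality completes the proof.

It remains to justify the claim in Section 1 about degrees at least three. Taking $e^{-J_e}=\sqrt{p_e}$ in (5), with a limit if $p_e=0$, gives $H_a(p)\le\frac12\sum_{e\in\partial a}p_e\ln(1/p_e)+O(\|p\|)$. Hence

$$H(p)\le\sum_v(1-\mathtt l_v/2)\,p_v\ln(1/p_v)+O(\|p\|).$$

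This implies the second hypothesis when all $\mathtt l_v\ge3$. □

## 5 Discussion

When a first moment calculation such as those in [9, 10] certifies a relative distance up to the first zero crossing of the spectral shape, Theorem 2 shows that typical codes do no better. Expurgating a fixed fraction of the ensemble cannot improve this growth rate.

Theorem 1 also covers near-codewords. Attach a new variable node of degree one to each check. The theorem then gives the typical number of words of weight at most $n\omega$ that violate at most a prescribed fraction of the checks.

Some restriction on $\mathcal D$ is necessary. Take the disjoint union of one uncoded variable node and the protograph with the $3\times6$ all-ones base matrix. A type equal to $\frac12$ on the first part and to a small positive constant on the second has $H>0$. Yet with high probability no codeword has a type close to it, because the second part has linear distance.

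Irregular degrees alone do not separate the typical exponent from the average one. Our proof does use the fact that all copies of a node have the same computation tree. In unstructured irregular ensembles the local neighborhoods are random, and the replica prediction of [5] is not proved here. Nor does the method cover stopping sets or nonbinary codes, since Lemmas 3.1 and 3.2 are specific to binary parity checks.

## 6 Appendix

We prove Lemma 4.2 using the local limit theorem for sums of independent lattice vectors [15]. The determinant identity at the end is the relation of [16] between the Bethe Hessian and the graph zeta function.

*First moment.* Since $\mathtt r_a\ge3$, the even binary vectors generate the lattice of integer vectors with even coordinate sum. This lattice contains $(k_e)_{e\in\partial a}$, and the covariance matrix $C_a$ of $\mu_a$ is nonsingular. So $M$ independent rows from $\mu_a$ have column sums $k_e$ with probability $\Theta(M^{-\mathtt r_a/2})$.

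All arrays with these sums have the same probability, which is $e^{-MH_a(p)+O(1)}$. Thus $T_a(k)=\Theta(M^{-\mathtt r_a/2}e^{MH_a(p)})$, and (3) gives the first claim.

*An exact formula.* Let $Q_v(j_v)$ be the probability that two independent uniform $k_v$-subsets of $[M]$ share $j_v$ elements. Let $Q_a(j)$ be the probability that two independent uniform arrays counted by $T_a(k)$ share $j_e$ ones in column $e$, for each $e\in\partial a$. The argument for (3), applied to pairs of words, gives

$$\frac{\mathbb E[N(G,k)^2]}{\mathbb E[N(G,k)]^2}=\sum_j\prod_aQ_a(j)\prod_vQ_v(j_v)^{1-\mathtt l_v}.\tag{24}$$

The sum is over the $j\in\mathbb Z^V$ for which all $Q_v(j_v)>0$.

*Central terms.* Write $j_v=Mp_v^2+\sqrt M\sigma_v^2z_v$ with $z$ bounded. By Stirling's formula, $\sqrt M\sigma_v^2Q_v(j_v)$ is asymptotic to the standard normal density at $z_v$.

For $Q_a$, take $x$ and $y$ independent with law $\mu_a$, and consider the statistic $(x,y,(x_ey_e)_e)$. Two even vectors can overlap in any single prescribed coordinate. Hence the lattice generated by this statistic is the product of two copies of the even-sum lattice and $\mathbb Z^{\partial a}$.

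The three centered vectors $(x_e-p_e)_e$, $(y_e-p_e)_e$ and $((x_e-p_e)(y_e-p_e))_e$ are mutually uncorrelated. The covariance of the third is the entrywise square of $C_a$, which is positive definite.

Apply the local limit theorem and divide by the probabilities of the two sets of column sums. It follows that $Q_a(j)\prod_{e\in\partial a}\sqrt M\sigma_e^2$ is asymptotic to the centered normal density at $(z_e)_{e\in\partial a}$ whose covariance is the block of $R$ at $a$. The term in (24) is therefore asymptotic to

$$\prod_v\big(\sqrt{2\pi M}\,\sigma_v^2\big)^{-1}\,(\det R)^{-1/2}\,e^{-z^TSz/2},\qquad S=I+U^T(R^{-1}-I)U,\tag{25}$$

uniformly for bounded $z$.

*Remaining terms.* For $(k/M,j/M)$ in a small fixed neighborhood of $(p,p^2)$, the law attaining $H_a^{(2)}$ is an exponential tilt of $\mu_a\otimes\mu_a$. Its probabilities on even pairs are bounded below, and $H^{(2)}$ is smooth in this neighborhood.

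The sum of $M$ independent copies of the statistic above then has all point probabilities $O(M^{-3\mathtt r_a/2})$, uniformly in the tilt. So the number of pairs of arrays with overlaps $j$ is $O(M^{-3\mathtt r_a/2}e^{MH_a^{(2)}(k/M,j/M)})$. By Stirling's formula, $k=Mp+O(1)$ and (6), the term in (24) is at most

$$CM^{-|V|/2}\exp\Big(-\eta M\sum_v(j_v/M-p_v^2)^2\Big).\tag{26}$$

Outside this neighborhood, each term is at most $M^{O(1)}e^{M[H^{(2)}(k/M,j/M)-2H(p)]}$. By (6), upper semicontinuity and compactness, these terms are uniformly exponentially small.

Comparing (25) with (26) shows that $S$ is positive definite. Dominated convergence now shows that (24) tends to $(\det R\,\det S)^{-1/2}$. Finally, the identity $\det(I+XY)=\det(I+YX)$ gives

$$\det R\,\det S=\det R\,\det\big(I+(R^{-1}-I)UU^T\big)=\det\big(R+(I-R)UU^T\big)=\det(I-K).\qquad\square$$
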